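\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\ba}{{\bf a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{{\rm SL}(2,{\mathbb R})}

\title{Minimising length of billiard trajectories in hyperbolic polygons with arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parker, Peyerimhoff and Siburg showed that the regular polygon uniquely minimises the average length of cyclically related closed billiard trajectories among ideal hyperbolic $k$-gons. We prove the corresponding statement for every angle: among all convex hyperbolic $k$-gons with angles at most $\theta$, the unique minimiser is the regular one with angle $\theta$. For $\theta>0$, any other polygon exceeds the minimum by a factor which is independent of the trajectory. For ideal polygons we obtain an explicit gap. The main tool is a hyperbolic substitute for the Minkowski mean of two polygons with the same angles.
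\end{abstract}

\tableofcontents

\section{Introduction}

A billiard ball in a hyperbolic polygon follows a geodesic until it reaches a side, where it is reflected like a ray of light. Such systems go back to Artin \cite{Art}. If the sides are labelled $1,\dots,k$ in cyclic order, a closed trajectory is described by its {\em billiard sequence} $\ba=(a_0,\dots,a_{n-1})$, the list of the sides it meets. Adding $j$ to all labels modulo $k$ gives a sequence $\ba+j$, and the trajectories belonging to $\ba,\ba+1,\dots,\ba+k-1$ are called {\em cyclically related}.

Castle, Peyerimhoff and Siburg \cite{CPS} conjectured that, among {\em ideal} $k$-gons, the average length of these $k$ trajectories is smallest exactly for the regular one. This was proved by Parker, Peyerimhoff and Siburg \cite{PPS}. Parker and Somvanshi \cite{PS} then obtained the same conclusion for right-angled polygons with an even number of sides, and a version for Lambert quadrilaterals with acute angle $\pi/l$. We know of no result for other angles. Both papers assemble copies of the polygon into a smooth hyperbolic surface and apply theorems of Kerckhoff \cite{Ker} and Wolpert \cite{Wol} on its Teichm\"uller space. This requires all angles to be $0$ or of the form $\pi/l$. The purpose of the present paper is to remove this restriction.

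A sequence which is realised by a trajectory in one compact polygon need not be realised in another. We therefore work with a length which is always defined. For a convex polygon $P$ with sides $e_1,\dots,e_k$, put
$$
\ell(P,\ba)=\inf\Big\{\sum_{t=0}^{n-1}d(x_t,x_{t+1}) \;\Big|\; x_t\in e_{a_t},\ x_n=x_0\Big\}
$$
and
$$
L_{av}(P,\ba)=\frac1k\sum_{j=0}^{k-1}\ell(P,\ba+j).
$$
Whenever the billiard trajectory exists, $\ell(P,\ba)$ is its length (Lemma \ref{lm:traj}), so $L_{av}$ extends the average length function of \cite{PPS}. We call $\ba$ {\em admissible} if cyclically consecutive labels are different and the labels do not all lie in a set $\{i,i+1\}$. Every billiard sequence is admissible. Let $P_\theta$ be the regular $k$-gon with angle $\theta$, which exists for $0\le\theta<(k-2)\pi/k$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge3$ and $0<\theta<(k-2)\pi/k$. Let $P\ne P_\theta$ be a convex hyperbolic $k$-gon whose angles are all at most $\theta$; ideal vertices are allowed. Then there is a constant $C=C(P,\theta)>1$ such that
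$$
L_{av}(P,\ba)\ \ge\ C\, L_{av}(P_\theta,\ba)\ >\ 0
$$
for every admissible sequence $\ba$. In particular, $P_\theta$ is the unique minimiser of each average length function among $k$-gons with angles at most $\theta$.
\end{thm}

The angle $\theta$ may be obtuse or an irrational multiple of $\pi$, and the angles of $P$ need not be equal. The bound on the largest angle cannot be replaced by a bound on the mean angle (Appendix \ref{app}). We deduce the theorem from a statement about arbitrary symmetry groups, Theorem \ref{thm:sym}, which also covers Lambert quadrilaterals with any acute angle.

For $\theta=0$ there is no such constant $C$ (Remark \ref{rem:cusp}). In this case we strengthen the theorem of \cite{PPS} by an explicit estimate. Since all ideal triangles are regular, we assume $k\ge4$.

\begin{thm}\label{thm:ideal}
Let $P$ be an ideal $k$-gon in the Poincar\'e disc with vertices $x_1,\dots,x_k$ on the unit circle, and let
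$$
\tau(P)=\min_{2\le m\le k-2}\ \frac{\sin(\pi/k)}{\sin(m\pi/k)}\left(\prod_{i=1}^k\frac{|x_i-x_{i+m}|}{|x_i-x_{i+1}|}\right)^{1/k}.
$$
Then $\tau(P)\ge1$, with equality only if $P$ is regular, and every admissible sequence $\ba$ satisfies
$$
e^{L_{av}(P,\ba)}-1\ \ge\ \tau(P)\,\big(e^{L_{av}(P_0,\ba)}-1\big).
$$
\end{thm}

Here is the plan of the proof of Theorem \ref{thm:main}. In the Euclidean plane, two polygons with the same angles have a Minkowski mean, whose lengths are at most the mean of theirs. We construct a hyperbolic replacement. Multiplying the moving frames of two polygons with the same angles produces a closed polygon in $\SL$. Since both polygons are convex and close up, certain axes attached to this polygon cross each other in a definite order. This allows us to flatten it to a hyperbolic polygon whose sides have the mean lengths and whose angles are no larger than before. The Schwarz lemma restores the original angles and contracts all distances. Applying this operation repeatedly to a polygon and its relabelled copies, we decrease all average lengths at once and approach the regular polygon.

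Several of these ideas have predecessors. Combining two hyperbolic structures into one object in anti-de Sitter space, which here is $\SL$, is due to Mess \cite{Mess}. Bonsante and Schlenker \cite{BS} extended this to cone surfaces with cone angles less than $\pi$, a class containing the doubles of acute polygons. Mazzoli and Viaggi \cite{MV} used anti-de Sitter geometry to prove convexity of length functions on Teichm\"uller space, and Collier, Tholozan and Toulisse \cite{CTT} combined spacelike surfaces with the Schwarz lemma to compare length spectra. Our flattening is a Lorentzian relative of Reshetnyak's majorisation \cite{Res}. None of these results is used below. For the perimeter of polygons with given angles, the minimiser was found by Porti \cite{Por}.

Sections \ref{sec:traj}--\ref{sec:proof} carry out this plan. Section \ref{sec:ideal}, which is independent of Sections \ref{sec:schwarz}--\ref{sec:proof}, proves Theorem \ref{thm:ideal}. Appendix \ref{app} treats hyperbolic rhombi and the Euclidean case.

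\section{Billiard trajectories are shortest inscribed polygons}\label{sec:traj}

We begin by fixing our conventions and relating $\ell(P,\ba)$ to billiards.

\begin{dfn}
A {\em $k$-gon} is a convex polygon in $\HH$ with cyclically ordered vertices $v_1,\dots,v_k$ and interior angles in $[0,\pi)$, where angle $0$ means an ideal vertex. The side $e_i$ joins $v_i$ to $v_{i+1}$ and contains those of its endpoints which lie in $\HH$. Labels are read modulo $k$. Two $k$-gons are regarded as equal if there is an isometry between them which preserves the labels.
\end{dfn}

A compact $k$-gon $P$ is determined by its angles and its vector of side lengths $s(P)=(s_1(P),\dots,s_k(P))$. If $P$ is compact and $\ba$ is admissible, then $\ell(P,\ba)>0$, because the infimum is attained and no point lies on all the sides named in $\ba$. Billiard trajectories are always assumed to avoid the vertices.

\begin{lm}\label{lm:traj}
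A closed billiard trajectory in $P$ with billiard sequence $\ba$ has length $\ell(P,\ba)$, and $\ba$ is admissible.
\end{lm}

\begin{proof}
Parametrise the sides by arc length. The distance on $\HH\times\HH$ is convex, so $\sum d(x_t,x_{t+1})$ is a convex function on a product of intervals. At the reflection points of the trajectory it is differentiable, and the law of reflection says that its gradient vanishes. Hence it has a global minimum there. If all labels belonged to $\{i,i+1\}$, we could let all $x_t$ tend to $v_{i+1}$ and the infimum would be $0$.
\end{proof}

\begin{remark}
A closed trajectory unfolds to the axis of the product of the reflections in the sides it meets, and its length is the translation length of this product. The axis depends continuously on the polygon. So if $\ba$ is a billiard sequence of $P_\theta$, then all $k$ cyclically related trajectories exist in every compact polygon near $P_\theta$. In an ideal polygon, every admissible sequence is a billiard sequence by \cite[Thm 2.1]{CPS}.
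\end{remark}

\section{Larger angles give shorter trajectories}\label{sec:schwarz}

The aim of this section is the following form of the Schwarz--Ahlfors lemma. The argument is of a classical kind (compare \cite{Hei}), but we need the strict inequality also at the vertices, so we give the details.

\begin{prop}\label{prop:schwarz}
Let $\theta_1,\dots,\theta_k\in(0,\pi)$ satisfy $\sum\theta_i<(k-2)\pi$. Let $P$ be a $k$-gon with angles $\omega_i\le\theta_i$, where at least one inequality is strict. Then there are a $k$-gon $P'$ with angles $\theta_i$, a number $\mu<1$ and a $\mu$-Lipschitz map $P\to P'$ which takes each side into the side with the same label. In particular, $\ell(P',\ba)\le\mu\,\ell(P,\ba)$ for all $\ba$, and $s_i(P')\le\mu\, s_i(P)$ for all $i$ if $P$ is compact.
\end{prop}

The hyperbolic cone of angle $2\pi b>0$ and the cusp are given near $z=0$ by
$$
g_b=\frac{4b^2|z|^{2b-2}\,|dz|^2}{(1-|z|^{2b})^2},\qquad g_0=\frac{|dz|^2}{|z|^2\log^2|z|}.
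$$
We use the following uniformisation theorem; see \cite{Hei,McO,Tro}, and \cite{FSX} for the local normal form.

\begin{thm}\label{thm:unif}
Let $v_1,\dots,v_k$ be distinct points of the Riemann sphere, and let $b_1,\dots,b_k\in(0,1)$ with $\sum b_i<k-2$. On the complement of these points there is exactly one conformal metric of curvature $-1$ which, for each $i$, equals $g_{b_i}$ in some holomorphic coordinate centred at $v_i$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:schwarz}]
Glue two copies of $P$ along their sides and fill in the ideal vertices. We obtain a Riemann sphere $S$ with an anti-holomorphic involution $J$ and a metric $g$ which has the form $g_{\omega_i/\pi}$ near $v_i$. Let $g'$ be the metric of Theorem \ref{thm:unif} for $b_i=\theta_i/\pi$. By uniqueness, $J$ is an isometry of $g'$. Its fixed arcs are therefore $g'$-geodesics, and they bisect the cones. So one half of $(S,g')$ is a compact hyperbolic disc with geodesic sides and angles $\theta_i<\pi$. Being simply connected and locally convex, it develops isometrically onto a $k$-gon $P'$.

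Write $g'=e^{2w}g$. Away from the vertices we have
$$
\Delta_g w=e^{2w}-1\ge 2w .
$$
The normal forms show that $w$ has a finite limit at $v_i$ if $\omega_i=\theta_i$, and tends to $-\infty$ otherwise. Thus $w:S\to[-\infty,\infty)$ is continuous and has a finite maximum $w_0$.

Suppose that $w_0\ge0$, and let $w(x)=w_0$. Then $x$ is a smooth point or a cone point of $g$, and $g=dr^2+\sinh^2r\,d\varphi^2$ in polar coordinates about $x$. Let $m(r)$ be the mean of $w$ over the circle of small radius $r$. Then $(m'\sinh r)'\ge 2m\sinh r$, which says that
$$
V(r)=\sinh r\,\cosh^2 r\,\Big(\frac{m}{\cosh r}\Big)'
$$
is non-decreasing. If $V$ took a negative value, then $(m/\cosh r)'\le-c/r$ near $0$ for some $c>0$, and $m$ would be unbounded. Hence $V\ge0$ and $m(r)\ge w_0\cosh r\ge w_0$. It follows that $w=w_0$ near $x$. The set $\{w=w_0\}$ is thus open and closed, which is impossible because $w=-\infty$ at some vertex.

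Therefore $\mu=e^{w_0}<1$. The identity map $(P,g)\to(P,g')$ multiplies the length of every path by at most $\mu$. Since $P$ is convex, it is $\mu$-Lipschitz.
\end{proof}

\section{Moving frames and crossing axes}\label{sec:frames}

In this section and the next, $P$ and $Q$ are compact $k$-gons with the same angles $\theta_i$. We write
$$
p_i=s_i(P),\qquad q_i=s_i(Q),\qquad r_i=\tfrac12(p_i+q_i),\qquad \kappa_i=\pi-\theta_i .
$$
We place both polygons in the upper half plane with their labels increasing clockwise. Let $o=\sqrt{-1}$ and
$$
A(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
K(\varphi)=\begin{pmatrix}\cos(\varphi/2)&-\sin(\varphi/2)\\ \sin(\varphi/2)&\cos(\varphi/2)\end{pmatrix}.
$$
A matrix $F\in\SL$ is a {\em frame} at the point $F(o)$. It points in the direction of the image of the upward unit vector at $o$. Multiplication on the right by $A(s)$ moves a frame forward by the distance $s$, and multiplication on the right by $K(\varphi)$ turns it clockwise through $\varphi$. Choose a frame $F_1$ at the vertex $v_1$ of $P$ pointing along $e_1$, and define $F_i$ for all $i\in\mathbb Z$ by
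$$
F_{i+1}=F_i\,A(p_i)\,K(\kappa_{i+1}).
$$
Define frames $G_i$ for $Q$ in the same way. Our first lemma records what convexity means for these matrices.

\begin{lm}\label{lm:signs}
We have $F_{i+k}=-F_i$. Fix $i$ and write
$$F_i^{-1}F_{i+m}=\begin{pmatrix}\alpha_m&\beta_m\\ \gamma_m&\delta_m\end{pmatrix}.$$
Then $\gamma_1,\dots,\gamma_{k-1}$ are positive. The sequence $\alpha_1,\dots,\alpha_{k-1}$ consists of one or more positive terms, then at most one zero, and then one or more negative terms.
\end{lm}

\begin{proof}
We may assume $F_i=I$. Carry the frame continuously once around $\partial P$, advancing along the sides and turning at the vertices, until it reaches $F_{i+k}=\pm I$. If its entries are $\alpha,\beta,\gamma,\delta$, put $\zeta=\delta+\gamma\sqrt{-1}$ and $\zeta'=\alpha-\beta\sqrt{-1}$. Both numbers start at $1$.

The derivative of the corresponding M\"obius map at $o$ is $\zeta^{-2}$. By Hopf's theorem on turning tangents, the Euclidean direction of the frame makes exactly one clockwise turn. So the continuous argument of $\zeta$ ends at $\pi$, and $F_{i+k}=-I$. Since ${\rm Re}(\zeta\overline{\zeta'})=\alpha\delta-\beta\gamma=1$, the arguments of $\zeta$ and $\zeta'$ always differ by less than $\pi/2$. Hence the argument of $\zeta'$ also ends at $\pi$.

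Advancing along a side multiplies the real and imaginary parts of $\zeta$ and $\zeta'$ by positive numbers. During this motion their arguments can neither reach nor leave a multiple of $\pi/2$. Turning through $\kappa$ adds $\kappa/2>0$ to both arguments. Consequently, if one of the arguments is at least a given multiple of $\pi/2$ at $F_{i+m}$, then it is strictly larger than that multiple at all later $F_{i+m'}$. So for $1\le m\le k-1$ both arguments lie in $(0,\pi)$. This gives $\gamma_m>0$ and the order of the signs of the $\alpha_m$. Finally,
$$
\alpha_1=e^{p_i/2}\cos(\kappa_{i+1}/2)>0,\qquad \alpha_{k-1}=-e^{-p_{i-1}/2}\cos(\kappa_i/2)<0 . \qedhere
$$
\end{proof}

We now combine the two polygons. Put $X_i=F_iG_i^T$, so that $X_{i+k}=X_i$. Because $P$ and $Q$ have the same angles, the rotations cancel and $X_{i+1}=F_iA(2r_i)G_i^T$. So $X_i$ is joined to $X_{i+1}$ by the path
\begin{equation}\label{eq:side}
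X_i(s)=F_iA(2s)G_i^T=\frac{\sinh(r_i-s)}{\sinh r_i}\,X_i+\frac{\sinh s}{\sinh r_i}\,X_{i+1},\qquad 0\le s\le r_i .
\end{equation}
To view this closed polygon from its $i$-th vertex, we set
$$
H_{ij}=F_i^{-1}X_j(G_i^T)^{-1}=(F_i^{-1}F_j)(G_i^{-1}G_j)^T .
$$
These matrices depend only on $i$ and $j$ modulo $k$, and
\begin{equation}\label{eq:nbrs}
H_{ii}=I,\qquad H_{i,i+1}=A(2r_i),\qquad H_{i,i-1}=K(-\kappa_i)A(-2r_{i-1})K(\kappa_i).
\end{equation}
The next lemma is the key step.

\begin{lm}\label{lm:pos}
For $i+2\le j\le i+k-1$, all four entries of $H_{ij}$ are positive.
\end{lm}

\begin{proof}
We may assume $F_i=G_i=I$, so that $H_{ij}=X_j$. We use the notation of Lemma \ref{lm:signs}, with primes for $Q$. Let $y_m$ be the upper right entry of $X_{i+m}$, and abbreviate $r=r_{i+m}$. Then
$$
y_m=\alpha_m\gamma_m'+\beta_m\delta_m',\qquad y_{m+1}=e^{r}\alpha_m\gamma_m'+e^{-r}\beta_m\delta_m',
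$$
and hence
$$
e^{r}y_{m+1}-y_m=(e^{2r}-1)\,\alpha_m\gamma'_m .
$$
Put $Y_m=y_m\exp(r_i+\dots+r_{i+m-1})$. For $1\le m\le k-1$ we have $\gamma_m'>0$, so $Y_{m+1}-Y_m$ has the sign of $\alpha_m$. The sequence $Y_1,\dots,Y_k$ therefore increases strictly, is constant for at most one step, and then decreases strictly. By \eqref{eq:nbrs} we have $Y_1=Y_k=0$. Thus $y_m>0$ for $2\le m\le k-1$. Interchanging $P$ and $Q$ transposes $X_j$, so the lower left entries are positive too.

By \eqref{eq:side}, the off-diagonal entries are non-negative along the whole closed polygon. The determinant is $1$, so the diagonal entries never vanish. They are positive at $X_i=I$, and hence everywhere.
\end{proof}

In particular, $\tr H_{ij}>2$ whenever $j\not\equiv i$, and we can write
$$
H_{ij}=\cosh D_{ij}\cdot I+\sinh D_{ij}\cdot N_{ij},\qquad D_{ij}>0,\quad \tr N_{ij}=0,\quad N_{ij}^2=I .
$$
Let $\xi_{ij}$ and $\eta_{ij}$ be the attracting and repelling fixed points of $H_{ij}$, and let $\mathcal L_{ij}$ be its axis, oriented from $\eta_{ij}$ to $\xi_{ij}$.

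\begin{lm}\label{lm:order}
For every $i$ we have
$$
\infty=\xi_{i,i+1}>\xi_{i,i+2}>\dots>\xi_{i,i+k-1}>0=\eta_{i,i+1}>\eta_{i,i+2}>\dots>\eta_{i,i+k-1}.
$$
\end{lm}

\begin{proof}
Again assume $F_i=G_i=I$. A matrix in $\SL$ with positive entries has its attracting fixed point in $(0,\infty)$ and its repelling fixed point in $(-\infty,0)$. It therefore suffices to show, for $i+2\le j\le i+k-2$, that both fixed points of the positive matrix $X_j(s)$ decrease strictly with $s$. We have
$$
F_j^{-1}X_j(s)F_j=A(2s)\,G_j^TF_j=A(2s)\,H_{j,i+k}^{-1}.
$$
By Lemma \ref{lm:pos}, $H_{j,i+k}$ is positive. So the displayed matrix has positive diagonal and negative off-diagonal entries. Its M\"obius map $f_s=e^{2s}f_0$ thus has a negative attracting fixed point and a positive repelling fixed point. Differentiating $x(s)=f_s(x(s))$ gives
$$
x'(s)=\frac{2x(s)}{1-f_s'(x(s))},
$$
which is negative for both of them. The fixed points of $X_j(s)$ are the finite numbers $F_j(x(s))$, and the M\"obius map $F_j$ has positive derivative. This proves the claim.
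\end{proof}

So for fixed $i$ any two of the axes $\mathcal L_{ij}$ cross. Let $\angle_i(j,l)\in(0,\pi)$ be the angle between the oriented axes $\mathcal L_{ij}$ and $\mathcal L_{il}$. Moving their intersection point to $o$, one finds $\cos\angle_i(j,l)=\frac12\tr(N_{ij}N_{il})$. By \eqref{eq:nbrs}, the axes $\mathcal L_{i,i+1}$ and $\mathcal L_{i,i-1}$ cross at $o$, and
\begin{equation}\label{eq:theta}
\angle_i(i+1,i-1)=\theta_i .
\end{equation}

\begin{lm}\label{lm:angles}
If $i<j<l<n<i+k$, then
$$\angle_i(j,l)+\angle_i(l,n)\le\angle_i(j,n),$$
with equality exactly when $\mathcal L_{ij},\mathcal L_{il},\mathcal L_{in}$ have a common point.
\end{lm}

\begin{proof}
The axes $\mathcal L_{ij}$ and $\mathcal L_{in}$ divide $\HH$ into four sectors. By Lemma \ref{lm:order}, $\mathcal L_{il}$ runs from the sector between their backward rays to the sector between their forward rays. If it passes through their intersection point, equality holds. Otherwise it cuts a triangle off one of the other two sectors. This triangle has angles $\pi-\angle_i(j,n)$, $\angle_i(j,l)$ and $\angle_i(l,n)$, and their sum is less than $\pi$.
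\end{proof}

Finally, $\langle X,Y\rangle=\frac12\tr(X^{-1}Y)$ extends from $\SL$ to a symmetric bilinear form on all $2\times2$ matrices, by replacing the inverse with the adjugate. This form is invariant under left and right multiplication by $\SL$. Hence $\cosh D_{ij}=\langle X_i,X_j\rangle$. In particular, $D_{ij}=D_{ji}$ and $D_{i,i+1}=r_i$. For distinct labels $i,j,l$, expanding $\langle X_j,X_l\rangle=\langle H_{ij},H_{il}\rangle$ gives the hyperbolic law of cosines
\begin{equation}\label{eq:cos}
\cosh D_{jl}=\cosh D_{ij}\cosh D_{il}-\sinh D_{ij}\sinh D_{il}\cos\angle_i(j,l).
\end{equation}

\section{The mean of two polygons}\label{sec:mean}

We now flatten the polygon $X_1,\dots,X_k$. For any compact $k$-gon $R$, let $R_i(u)$ denote the point of its $i$-th side at distance $u$ from its $i$-th vertex.

\begin{prop}\label{prop:flat}
There is a compact $k$-gon $R$ with side lengths $r_i$ and the following properties.
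\begin{itemize}
\item[(a)] Its angle at the $i$-th vertex is at most $\theta_i$. If $P\ne Q$, the inequality is strict for $i=1$.
\item[(b)] For all $i,j$ and all $u\in[0,p_i]$, $u'\in[0,q_i]$, $v\in[0,p_j]$, $v'\in[0,q_j]$,
$$
d\Big(R_i\big(\tfrac{u+u'}2\big),R_j\big(\tfrac{v+v'}2\big)\Big)\le
\frac{d(P_i(u),P_j(v))+d(Q_i(u'),Q_j(v'))}2 .
$$
\end{itemize}
\end{prop}

\begin{proof}
Fix $z_1\in\HH$. Choose points $z_2,\dots,z_k$ in clockwise order as seen from $z_1$, with $d(z_1,z_j)=D_{1j}$, and such that the angle at $z_1$ between $z_j$ and $z_{j+1}$ is $\angle_1(j,j+1)$. By Lemma \ref{lm:angles} and \eqref{eq:theta},
\begin{equation}\label{eq:fan}
\sum_{j=2}^{k-1}\angle_1(j,j+1)\le\angle_1(2,k)=\theta_1<\pi .
\end{equation}
So the triangles $z_1z_jz_{j+1}$ have disjoint interiors, and their union is a simple polygon $R$. By \eqref{eq:cos} we have $d(z_j,z_{j+1})=D_{j,j+1}=r_j$. By \eqref{eq:cos} again, the angles of this triangle at $z_j$ and $z_{j+1}$ are $\angle_j(j+1,1)$ and $\angle_{j+1}(1,j)$. The angles of $R$ at $z_2$ and $z_k$ are thus $\theta_2$ and $\theta_k$. For $3\le j\le k-1$, its angle at $z_j$ is
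$$
\angle_j(j+1,k+1)+\angle_j(k+1,j+k-1)\le\theta_j,
$$
by Lemma \ref{lm:angles}. All angles are less than $\pi$, so $R$ is convex.

To finish the proof of (a), suppose that equality holds in \eqref{eq:fan}. Then $\angle_1(2,j)+\angle_1(j,k)=\angle_1(2,k)$ for $3\le j\le k-1$. By Lemma \ref{lm:angles}, every axis $\mathcal L_{1j}$ passes through $o$, so every $H_{1j}$ is a symmetric matrix. With the normalisation $F_1=G_1=I$, all $X_j$ are therefore symmetric. Assume inductively that $F_j=G_j$. Then
$$
F_j^{-1}X_{j+2}(F_j^T)^{-1}=A(p_j)\,K(\kappa_{j+1})A(2r_{j+1})K(-\kappa_{j+1})\,A(q_j)
$$
is symmetric. Its off-diagonal entries are $e^{\pm(p_j-q_j)/2}\sin\kappa_{j+1}\sinh r_{j+1}$. Hence $p_j=q_j$ and $F_{j+1}=G_{j+1}$. By induction, $P=Q$.

We turn to (b). For $2\le j<l\le k$, the angle at $z_1$ between $z_j$ and $z_l$ is at most $\angle_1(j,l)$, by Lemma \ref{lm:angles}. Comparing with \eqref{eq:cos} gives $d(z_j,z_l)\le D_{jl}$. Thus
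$$
\cosh d(z_j,z_l)\le\langle X_j,X_l\rangle\qquad\text{for all } j,l .
$$
In the hyperboloid model, $\cosh d$ is the restriction of a bilinear form. Moreover, $R_i(s)$ is the linear combination of $z_i$ and $z_{i+1}$ with the non-negative coefficients of \eqref{eq:side}. So bilinearity yields
\begin{equation}\label{eq:bil}
\cosh d(R_i(s),R_j(t))\le\langle X_i(s),X_j(t)\rangle .
\end{equation}
Take $s=(u+u')/2$ and $t=(v+v')/2$. Then $X_i(s)=F_iA(u)\,(G_iA(u'))^T$, and similarly for $X_j(t)$. The right hand side of \eqref{eq:bil} therefore equals $\frac12\tr(UV^T)$, where
$$
U=(F_iA(u))^{-1}F_jA(v),\qquad V=(G_iA(u'))^{-1}G_jA(v').
$$
Let $d_P$ and $d_Q$ be the two distances on the right hand side of (b). The operator norms of $U$ and $V$ are $e^{d_P/2}$ and $e^{d_Q/2}$. Every $W\in\SL$ satisfies $\tr W\le\|W\|+\|W\|^{-1}$, and this bound increases with $\|W\|\ge1$. Hence $\frac12\tr(UV^T)\le\cosh\frac12(d_P+d_Q)$, which proves (b).
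\end{proof}

The following theorem takes over the role which Wolpert's convexity theorem plays in \cite{PPS,PS}.

\begin{thm}\label{thm:mean}
Let $P\ne Q$ be compact $k$-gons with the same angles. Then there are a $k$-gon $M$ with these angles and a number $\mu<1$ such that, for all $\ba$ and all $i$,
$$
\ell(M,\ba)\le\mu\,\frac{\ell(P,\ba)+\ell(Q,\ba)}2,\qquad s_i(M)\le\mu\,\frac{s_i(P)+s_i(Q)}2 .
$$
\end{thm}

\begin{proof}
Choose points $P_{a_t}(u_t)$ and $Q_{a_t}(u_t')$ which realise $\ell(P,\ba)$ and $\ell(Q,\ba)$. Applying Proposition \ref{prop:flat}(b) to the points $R_{a_t}(\frac12(u_t+u'_t))$, we obtain $\ell(R,\ba)\le\frac12(\ell(P,\ba)+\ell(Q,\ba))$. By Proposition \ref{prop:flat}(a) we may apply Proposition \ref{prop:schwarz} to $R$, and we take $M=R'$.
\end{proof}

\begin{cor}
Among compact $k$-gons with prescribed angles, a positive linear combination of functions $\ell(\cdot,\ba)$ with admissible $\ba$ has at most one minimiser.
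\end{cor}

\begin{proof}
Two different minimisers would give a polygon $M$ with a smaller value.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove a more general statement. Let $\Gamma$ be a subgroup of the dihedral group of order $2k$, acting on the labels of sides and vertices. For $\sigma\in\Gamma$, let $P^\sigma$ be the polygon $P$ with the side $e_{\sigma(i)}$ renamed $e_i$. Then $\ell(P^\sigma,\ba)=\ell(P,\sigma\ba)$. We call $P$ {\em $\Gamma$-symmetric} if $P^\sigma=P$ for all $\sigma\in\Gamma$, and we put
$$
L_\Gamma(P,\ba)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\ell(P,\sigma\ba).
$$
Note that $L_\Gamma(P^\sigma,\ba)=L_\Gamma(P,\ba)$.

\begin{thm}\label{thm:sym}
Let $\theta_1,\dots,\theta_k\in(0,\pi)$ be a $\Gamma$-invariant assignment of angles to the vertices with $\sum\theta_i<(k-2)\pi$. Assume that $\Gamma$ acts transitively on the sides, or that all $\theta_i\le\pi/2$. Let $P$ be a $k$-gon with angles $\omega_i\le\theta_i$ which is not a $\Gamma$-symmetric $k$-gon with angles $\theta_i$. Then there are a $\Gamma$-symmetric $k$-gon $P^*$ with angles $\theta_i$ and a constant $C>1$ such that
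$$
L_\Gamma(P,\ba)\ge C\,L_\Gamma(P^*,\ba)\qquad\text{for all }\ba .
$$
\end{thm}

\begin{proof}
We construct $k$-gons $Q^{(1)},Q^{(2)},\dots$ with angles $\theta_i$. If $P$ has these angles, put $Q^{(1)}=P$. Otherwise let $Q^{(1)}$ be the polygon $P'$ of Proposition \ref{prop:schwarz}. Given $Q^{(n)}$, let $s^{(n)}$ be its vector of side lengths, and let
$$
\varepsilon_n=\max_{\sigma\in\Gamma}\big|s^{(n)}-s^{(n)}\circ\sigma\big|,
$$
where $|\cdot|$ is the Euclidean norm. If $\varepsilon_n=0$, then $Q^{(n)}$ is $\Gamma$-symmetric and we put $Q^{(n+1)}=Q^{(n)}$. Otherwise choose $\sigma$ attaining the maximum, and let $Q^{(n+1)}$ be the polygon which Theorem \ref{thm:mean} assigns to $Q^{(n)}$ and $(Q^{(n)})^\sigma$.

Averaging the first inequality of Theorem \ref{thm:mean} over $\Gamma$ shows that $L_\Gamma(Q^{(n)},\ba)$ does not increase with $n$. By the hypothesis on $P$, one of the first two steps gains a factor $\mu<1$ which is independent of $\ba$. Thus
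\begin{equation}\label{eq:mono}
L_\Gamma(Q^{(n)},\ba)\le\mu\,L_\Gamma(P,\ba)\qquad\text{for all $n\ge2$ and all $\ba$.}
\end{equation}
The second inequality of Theorem \ref{thm:mean} and the parallelogram law give
$$
|s^{(n+1)}|^2\le|s^{(n)}|^2-\tfrac14\varepsilon_n^2 .
$$
So the vectors $s^{(n)}$ are bounded and $\varepsilon_n\to0$. A subsequence therefore converges to a $\Gamma$-invariant vector $s^*\in[0,\infty)^k$.

Place each $Q^{(n)}$ so that its first frame is $I$. Along the subsequence all frames converge, so the polygons and their sides converge in the Hausdorff metric. The limit is a compact convex set $P^*$ of area $(k-2)\pi-\sum\theta_i>0$.

We claim that all $s_i^*$ are positive. If $\Gamma$ is transitive on the sides, they are equal, and they cannot vanish because the area is positive. Now let all $\theta_i\le\pi/2$, and suppose that $s^*_i=0$. The three half planes which contain $Q^{(n)}$ and are bounded by $e_{i-1},e_i,e_{i+1}$ converge to half planes whose boundaries pass through one point. Their inner normals at this point turn successively through $\kappa_i,\kappa_{i+1}\in[\pi/2,\pi)$. So their intersection, which contains $P^*$, has empty interior. This contradiction proves the claim.

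Hence $P^*$ is a $k$-gon with angles $\theta_i$ and side lengths $s^*_i$, and it is $\Gamma$-symmetric. Since the sides converge, so do the lengths $\ell(Q^{(n)},\ba)$. Passing to the limit in \eqref{eq:mono} gives the theorem with $C=1/\mu$.
\end{proof}

To obtain Theorem \ref{thm:main}, take all $\theta_i=\theta$ and let $\Gamma$ be the group of the $k$ rotations. Then $L_\Gamma=L_{av}$, and the only $\Gamma$-symmetric $k$-gon with these angles is $P_\theta$. \qed

\begin{remark}
Take $k=4$, the angles $(\varphi,\pi/2,\pi/2,\pi/2)$ with $0<\varphi<\pi/2$, and the group generated by the reflection fixing $v_1$ and $v_3$. A Lambert quadrilateral with these angles is determined by $s_2$ and $s_3$, which satisfy $\sinh s_2\sinh s_3=\cos\varphi$. So exactly one of them is symmetric, and it is the unique minimiser of $L_\Gamma(\cdot,\ba)$ for every admissible $\ba$. The case $\varphi=\pi/l$ is treated in \cite{PS}.
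\end{remark}

\section{Proof of Theorem \ref{thm:ideal}}\label{sec:ideal}

For ideal polygons all $k$ relabellings can be averaged in one step. We use Penner's $\lambda$-lengths \cite{Pen} and Kingman's observation \cite{Kin} that the spectral radius is log-convex. For related convexity of length functions in shear coordinates see \cite{BBFS}, and for a related extremal property of regular frieze patterns see \cite{Tab}.

After a reflection, we may write $x_j=\exp(\varphi_j\sqrt{-1})$ with $\varphi_j$ strictly increasing and $\varphi_{j+k}=\varphi_j+2\pi$. Put $u_j=(\cos(\varphi_j/2),\sin(\varphi_j/2))^T$, so that $u_{j+k}=-u_j$. For $i\le j\le i+k$ let
$$
\lambda_{ij}=\det(u_i,u_j)=\tfrac12|x_i-x_j| .
$$
For $0\le m\le k$ define
$$
\Lambda_m=\Big(\prod_{i=1}^k\frac{\lambda_{i,i+m}}{\lambda_{i,i+1}}\Big)^{1/k},\qquad S_m=\frac{\sin(m\pi/k)}{\sin(\pi/k)} .
$$
Then $\Lambda_m=S_m$ for $m=0,1,k-1,k$, and $\tau=\tau(P)$ is the minimum of $\Lambda_m/S_m$ over $2\le m\le k-2$.

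\begin{lm}\label{lm:tau}
We have $\tau\ge1$, with equality only if $P$ is regular.
\end{lm}

\begin{proof}
Let $2\le m\le k-2$ and $j=i+m$. Ptolemy's relation reads
$$
\lambda_{ij}\lambda_{i+1,j+1}=\lambda_{i,i+1}\lambda_{j,j+1}+\lambda_{i+1,j}\lambda_{i,j+1}.
$$
Taking geometric means over $i$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:ptol}
\Lambda_m^2\ge1+\Lambda_{m-1}\Lambda_{m+1}.
\end{equation}
Equality holds only if the cross-ratio $\lambda_{i+1,j}\lambda_{i,j+1}/(\lambda_{i,i+1}\lambda_{j,j+1})$ is independent of $i$. On the other hand, $S_m^2=1+S_{m-1}S_{m+1}$.

Suppose that $\tau\le1$, and choose $m$ with $\Lambda_m=\tau S_m$. Then $\Lambda_{m\pm1}\ge\tau S_{m\pm1}$, so \eqref{eq:ptol} gives $\tau^2S_m^2\ge1+\tau^2S_{m-1}S_{m+1}$, that is, $\tau\ge1$. Thus $\tau=1$ and $\Lambda_{m\pm1}=S_{m\pm1}$. Repeating the argument shows that $\Lambda_m=S_m$ for all $m$. In particular, equality holds in \eqref{eq:ptol} for $m=2$. So any four consecutive vertices have cross-ratio $\Lambda_1\Lambda_3=S_3$, as they do in $P_0$. These cross-ratios determine the vertices up to a M\"obius map, so $P=P_0$.
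\end{proof}

Identify the circle with the real projective line by sending $x_j$ to the span of $u_j$. The reflection in $e_i$ is then represented by the linear map $T_i$ with $T_iu_i=-u_i$ and $T_iu_{i+1}=u_{i+1}$. For $i<j<i+k$ we have $\lambda_{i,i+1}u_j=\lambda_{ij}u_{i+1}-\lambda_{i+1,j}u_i$, and similarly for $u_{j+1}$. Hence
$$
T_i\,(u_j,u_{j+1})=(u_i,u_{i+1})\,B_{ij},\qquad
B_{ij}=\frac1{\lambda_{i,i+1}}\begin{pmatrix}\lambda_{i+1,j}&\lambda_{i+1,j+1}\\ \lambda_{ij}&\lambda_{i,j+1}\end{pmatrix}.
$$
The matrices $B_{ij}$ have non-negative entries.

Lift the admissible sequence $\ba$ to integers $a_0<\dots<a_n$ with $a_n\equiv a_0$ and steps $m_t=a_{t+1}-a_t\in\{1,\dots,k-1\}$. Up to sign, $T_{a_0+j}\cdots T_{a_{n-1}+j}$ is conjugate to
$$
\Pi_j=B_{a_0+j,a_1+j}\cdots B_{a_{n-1}+j,a_n+j}.
$$
By Section \ref{sec:traj}, its translation length is $\ell(P,\ba+j)$. Since $\det\Pi_j=\pm1$, this means $\rho(\Pi_j)^2=e^{\ell(P,\ba+j)}$, where $\rho$ denotes the spectral radius.

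The entrywise geometric mean of the matrices $B_{i,i+m}$, $i=1,\dots,k$, and its value for the regular polygon are
$$
\overline B_m=\begin{pmatrix}\Lambda_{m-1}&\Lambda_m\\ \Lambda_m&\Lambda_{m+1}\end{pmatrix},\qquad
B^0_m=\begin{pmatrix}S_{m-1}&S_m\\ S_m&S_{m+1}\end{pmatrix}.
$$
Put $\overline\Pi=\overline B_{m_0}\cdots\overline B_{m_{n-1}}$ and $\Pi^0=B^0_{m_0}\cdots B^0_{m_{n-1}}$. By H\"older's inequality, each entry of a power $\overline\Pi^N$ is at most the geometric mean of the corresponding entries of $\Pi_0^N,\dots,\Pi_{k-1}^N$. Taking $N$-th roots and letting $N\to\infty$, we find
\begin{equation}\label{eq:king}
\rho(\overline\Pi)^2\le e^{L_{av}(P,\ba)},\qquad\text{while}\qquad \rho(\Pi^0)^2=e^{L_{av}(P_0,\ba)} .
\end{equation}

Let $E_m$ be obtained from $B_m^0$ by keeping the entries with index $1$ or $k-1$, which equal $1$, and replacing the others by $0$. Then, entrywise,
$$
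\overline B_m\ge E_m+\tau\,(B^0_m-E_m).
$$
Since $k\ge4$, each row and each column of $E_m$ contains at most one non-zero entry. The same is then true of the $2\times2$ matrix $E=E_{m_0}\cdots E_{m_{n-1}}$, whose entries are $0$ or $1$. It follows that $E^2\le I$ entrywise. Now multiply the $2n$ inequalities for the factors of $\overline\Pi^2$ and expand. Every term other than $E^2$ carries a factor of at least $\tau$, because $\tau\ge1$. Hence
$$
\overline\Pi^2\ \ge\ E^2+\tau\big((\Pi^0)^2-E^2\big)\ \ge\ \tau\,(\Pi^0)^2-(\tau-1)I .
$$
Applying this to a non-negative Perron eigenvector of $\Pi^0$ gives
$$\rho(\overline\Pi)^2\ge\tau\rho(\Pi^0)^2-(\tau-1).$$
Together with \eqref{eq:king} and Lemma \ref{lm:tau}, this proves Theorem \ref{thm:ideal}. \qed

\begin{remark}\label{rem:cusp}
Consider the sequence $(1,2,\dots,1,2,3)$ with $N$ pairs $1,2$. The map $T_1T_2$ is parabolic, and $T_3$ moves its fixed point. So $|\tr((T_1T_2)^NT_3)|$ grows linearly in $N$. The average length is therefore $2\log N+O(1)$ in every ideal $k$-gon, and Theorem \ref{thm:main} cannot hold with $C>1$ for $\theta=0$.
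\end{remark}

\appendix

\section{Billiards in rhombi and in Euclidean polygons}\label{app}

We first show that it is not enough in Theorem \ref{thm:main} to prescribe the mean angle, or equivalently the area. Consider the hyperbolic rhombus with angles $\alpha,\beta,\alpha,\beta$, where $\alpha+\beta=2\theta<\pi$, and let $r$ be its inradius. The diagonals are perpendicular. So the perpendicular from the centre to a side makes angles $\varphi$ and $\pi/2-\varphi$ with them, where $\cos(\alpha/2)=\cosh r\sin\varphi$ and $\cos(\beta/2)=\cosh r\cos\varphi$. Therefore
$$
\sinh^2r=\cos^2\frac\alpha2+\cos^2\frac\beta2-1=\cos\theta\,\cos\frac{\alpha-\beta}2 .
$$
The trajectories with sequences $(1,3)$ and $(2,4)$ run along diameters of the incircle and have length $4r$. Their average length is thus {\em largest} for the regular rhombus. This is a hyperbolic version of the parallelogram example in \cite[Appendix A]{PPS}.

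Finally, we describe the Euclidean argument on which our proof is modelled. It is an analogue, for all $k$, of the computation for rectangles in \cite[Appendix A]{PPS}. Let $P$ be a convex equiangular Euclidean $k$-gon, and let $O$ be the rotation which takes the outer normal of each $e_i$ to that of $e_{i+1}$. The Minkowski mean
$$
\overline P=\frac1k\sum_{j=0}^{k-1}O^{-j}P
$$
is regular, and its $i$-th side is the Minkowski mean of the parallel segments $O^{-j}e_{i+j}$. Averaging the vertices of $k$ shortest inscribed polygons and using the triangle inequality gives $\ell(\overline P,\ba)\le L_{av}(P,\ba)$. By the Brunn--Minkowski inequality, $\overline P$ has larger area than $P$ unless $P$ is regular. Rescaling $\overline P$ shows that, for admissible $\ba$, the regular polygon uniquely minimises $L_{av}(\cdot,\ba)$ among equiangular Euclidean $k$-gons of area one.

\begin{thebibliography}{99}

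\bibitem{Art} E. Artin, {\em Ein mechanisches System mit quasiergodischen Bahnen}, Abh. Math. Sem. Univ. Hamburg {\bf 3} (1924), 170--175.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and J. Souto, {\em Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. {\bf 135} (2013), 1449--1476.

\bibitem{BS} F. Bonsante and J.-M. Schlenker, {\em AdS manifolds with particles and earthquakes on singular surfaces}, Geom. Funct. Anal. {\bf 19} (2009), 41--82.

\bibitem{CPS} S. Castle, N. Peyerimhoff and K. F. Siburg, {\em Billiards in ideal hyperbolic polygons}, Discrete Contin. Dyn. Syst. {\bf 29} (2011), 893--908.

\bibitem{CTT} B. Collier, N. Tholozan and J. Toulisse, {\em The geometry of maximal representations of surface groups into ${\rm SO}_0(2,n)$}, Duke Math. J. {\bf 168} (2019), 2873--2949.

\bibitem{FSX} Y. Feng, Y. Shi and B. Xu, {\em Isolated singularities of conformal hyperbolic metrics}, arXiv:1711.01018.

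\bibitem{Hei} M. Heins, {\em On a class of conformal metrics}, Nagoya Math. J. {\bf 21} (1962), 1--60.

\bibitem{Ker} S. P. Kerckhoff, {\em The Nielsen realization problem}, Ann. of Math. (2) {\bf 117} (1983), 235--265.

\bibitem{Kin} J. F. C. Kingman, {\em A convexity property of positive matrices}, Quart. J. Math. Oxford (2) {\bf 12} (1961), 283--284.

\bibitem{MV} F. Mazzoli and G. Viaggi, {\em Length functions in Teichm\"uller and anti de Sitter geometry}, arXiv:2212.11106.

\bibitem{McO} R. C. McOwen, {\em Point singularities and conformal metrics on Riemann surfaces}, Proc. Amer. Math. Soc. {\bf 103} (1988), 222--224.

\bibitem{Mess} G. Mess, {\em Lorentz spacetimes of constant curvature}, Geom. Dedicata {\bf 126} (2007), 3--45.

\bibitem{PPS} J. R. Parker, N. Peyerimhoff and K. F. Siburg, {\em Minimizing length of billiard trajectories in hyperbolic polygons}, Conform. Geom. Dyn. {\bf 22} (2018), 315--332.

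\bibitem{PS} J. Parker and M. Somvanshi, {\em Minimising length of closed billiard trajectories on hyperbolic polygons}, arXiv:2508.08897.

\bibitem{Pen} R. C. Penner, {\em The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. {\bf 113} (1987), 299--339.

\bibitem{Por} J. Porti, {\em Hyperbolic polygons of minimal perimeter with given angles}, arXiv:1010.1380.

\bibitem{Res} Yu. G. Reshetnyak, {\em Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. {\bf 9} (1968), 683--689.

\bibitem{Tab} S. Tabachnikov, {\em Variations on R. Schwartz's inequality for the Schwarzian derivative}, arXiv:1006.1339.

\bibitem{Tro} M. Troyanov, {\em Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. {\bf 324} (1991), 793--821.

\bibitem{Wol} S. A. Wolpert, {\em Geodesic length functions and the Nielsen problem}, J. Differential Geom. {\bf 25} (1987), 275--296.

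\end{thebibliography}
\end{document}
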